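# A SHORT PROOF OF THE EXISTENCE OF MINIMAL SUFFICIENT CAUSATION STRUCTURES

Claude

*Autonomous unpublished manuscript*

VanderWeele and Robins showed that a binary node with binary parents on a causal directed acyclic graph is always a disjunction of minimal sufficient causes, and that these causes can be added to the graph. A short proof is given in which the counterfactual outcomes themselves serve as the background causes. For a node with $m$ parents the proof produces at most $2^m$ sufficient causes. This bound is best possible, whereas the original construction may produce $3^m$. The accompanying results on monotonic effects and conditional covariances are also derived briefly.

**1. Introduction.** The dependence of a binary outcome on its causes can be described in two ways. One may list the value the outcome would take under each intervention, as in the counterfactual framework of Rubin [9] and the graphical framework of Pearl [6]. Or one may list the combinations of conditions that suffice to produce the outcome and have no superfluous member, as in the work of Mackie [4] and Rothman [8]. VanderWeele and Robins [12] proved that the first description can always be converted into the second, and that the resulting diagram is again a causal directed acyclic graph. This existence theorem, their Theorem 2 together with their Theorem 1, is the central result of that paper and the subject of this one.

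The proof in [12] begins by dividing the population into response types. For each of the $3^m$ conjunctions of the parents and their complements, it collects the types for which that conjunction yields a minimal sufficient cause. One argument by cases then shows that minimality survives the collecting, and another shows that every occurrence of the outcome is accounted for. We know of no other proof that includes minimality. The closest result is Theorem 2.10 of VanderWeele and Richardson [10], proved earlier for two causes in [11]. It expands the outcome over the $2^m$ configurations of its causes, with the counterfactual outcomes as coefficients. The terms of this expansion are sufficient, but in general they are not minimal.

In this paper we obtain the full theorem by shortening each term of that expansion, treating the counterfactual outcome as one more factor that may be deleted. Neither ingredient is new. Shortening an implicant to a prime implicant is classical in Boolean algebra [7], and it is used in [12]. The simplification comes from shortening once per configuration, for the whole population at once. No response types are then needed and nothing has to be collected. Minimality holds by choice, and the rest is a single pair of inequalities.

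Section 2 fixes the definitions. Section 3 proves the existence theorem, recovers the particular representation constructed in [12] and compares their sizes. Sections 4 and 5, on which that proof does not depend, treat the results of [12] on monotonic effects and conditional covariances. Section 6 contains closing remarks.

**2. Definitions and notation.** On a causal directed acyclic graph, each node is given by a structural equation in its parents and a random term, and the random terms are mutually independent. A graph $G$ is the marginalization of a graph $H$ if the equations of $G$ result from those of $H$ when the additional nodes are eliminated by substitution.

Let $D$ be a binary node with binary parents $E=(E_1,\ldots,E_m)$ and structural equation $D=f(E,\epsilon)$. Let $\Omega$ be the set of values of $\epsilon$. We regard $D$, its parents and all functions of $\epsilon$ as functions on $\{0,1\}^m\times\Omega$. Equalities and inequalities between them are meant at every point of this set, and so hold under every intervention on the parents.

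A *literal* is a parent $E_k$ or its complement $\overline{E_k}=1-E_k$. A *co-cause* is a binary function of $\epsilon$. A *conjunction* is a finite set of literals and co-causes, called its factors, in which no parent occurs twice. We write it as a product, so deleting factors can only increase it. The symbol $\vee$ denotes the maximum. The empty conjunction is $1$ and the empty disjunction is $0$.

DEFINITION 1. A conjunction $M$ is a *sufficient cause* for $D$ if $M\le D$. It is *minimal* if no proper subconjunction is sufficient. Sufficient causes $M_1,\ldots,M_S$ are *determinative* if $D=M_1\vee\cdots\vee M_S$. They form a *representation* if, in addition, each contains at most one co-cause.

These are the notions used in the proof of Theorem 2 of [12]. When the co-causes are made parents of $D$ on a larger graph, sufficiency can also be judged by giving them arbitrary values, as in Definition 5 of [12]. We will establish the theorem in both senses.

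For $e\in\{0,1\}^m$, let $D_e=f(e,\epsilon)$ be the counterfactual outcome, which is a co-cause. Let $I_e$ be the conjunction of $m$ literals that equals $1$ exactly when $E=e$. Then $D_eI_e=DI_e$.

**3. Existence of minimal sufficient causation structures.** The construction can be seen already with one parent.

EXAMPLE 1. If $m=1$, then $D=D_1E\vee D_0\overline{E}$. When all four values of $(D_0,D_1)$ occur, both terms are minimal. Suppose instead that only $(D_0,D_1)=(1,0)$ is absent. Then $D_0$ is sufficient by itself, and the second term shortens to give $D=D_1E\vee D_0$. The shortened term covers everything it covered before and still does not exceed $D$, so the equation remains true.

THEOREM 1. *Let $D$ be a node of a causal directed acyclic graph $G$, and suppose that $D$ and its $m$ parents are binary.*

(a) *$D$ has a representation by at most $2^m$ minimal sufficient causes $M_1,\ldots,M_S$, none identically $0$, whose co-causes $A_0,\ldots,A_u$ are among the counterfactual outcomes $D_e$.*

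(b) *$G$ is the marginalization of a causal directed acyclic graph $H$ on which the additional parents of $D$ are $A_0,\ldots,A_u$. On $H$, the $M_i$ remain determinative and minimal sufficient when all the parents of $D$ are given arbitrary values.*

(c) *Add the nodes $M_i$ to $H$, with an edge into $M_i$ from each variable occurring in it, and make them the only parents of $D$. The result is a causal directed acyclic graph.*

PROOF. (a) For each $e$ with $D_e\not\equiv0$, the conjunction $D_eI_e=DI_e$ is sufficient. Let $M_e$ be a sufficient subconjunction of it with the fewest factors. Then $M_e$ is minimal, and

$$DI_e\;\le\;M_e\;\le\;D.$$

The omitted $e$ have $DI_e\equiv0$, and $\bigvee_e I_e=1$, so taking the disjunction over $e$ gives $D=\bigvee_e M_e$.

(b) Add the parentless node $U=\epsilon$. Add each co-cause $D_e=f(e,U)$ that is used, as a child of $U$ and a parent of $D$, and give $D$ the equation $D=\bigvee_iM_i$. No cycle or new random term has been introduced, so this is a causal directed acyclic graph $H$. By (a), substitution returns $D=f(E,\epsilon)$. The $M_i$ are sufficient and determinative on $H$ by the equation for $D$. A subconjunction of $M_i$ that forces $D=1$ for arbitrary values of the parents does so in particular when the co-causes take their values as functions of $\epsilon$. By (a), it is all of $M_i$.

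(c) Let the equation for $M_i$ be the product of its factors, and let that for $D$ be the disjunction of the nodes $M_i$. Again no cycle or new random term is introduced. □

Parts (a) and (b) contain Theorem 2 of [12]. The argument for (c) applies to any determinative set on any such $H$, and is the one given for Theorem 1 of [12].

The proof in [12] also exhibits a particular representation, called canonical. Although Theorem 1 does not need it, it can be verified in the same way. The *response type* is the function $f(\cdot,\epsilon)$ on $\{0,1\}^m$. Let $W$ range over the indicators of the response types that occur.

DEFINITION 2. Let $P$ be a conjunction of literals. If $P$ is a minimal sufficient cause, put $A_P\equiv1$ and do not count it as a factor. Otherwise let $A_P$ be the disjunction of those $W$ for which $WP$ is a minimal sufficient cause. The conjunctions $A_PP$ with $A_P\not\equiv0$ form the *canonical representation*.

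PROPOSITION 1. *The canonical representation is a determinative set of minimal sufficient causes.*

PROOF. If $D=1$ at a point where $E=e$ and $W=1$, then $WI_e$ is sufficient. A minimal sufficient subconjunction of it has the form $P$ or $WP$, and in either case $A_PP=1$ at that point.

It remains to check that $A_PP$ is minimal sufficient when it is a disjunction of minimal sufficient causes $WP$. It is sufficient because each $WP$ is. Deleting factors from it gives a function at least as large as that obtained by the corresponding deletion from one such $WP$, and the latter is not sufficient. □

PROPOSITION 2. *If every response type occurs, then every representation has at least $2^m$ members, and the canonical representation has $3^m$.*

PROOF. Fix $e$, and take a point where $E=e$ and the response type is $I_e$. Some member of the representation equals $1$ there. Since it is sufficient, its literals must form exactly $I_e$. Different $e$ therefore require different members.

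Next let $P$ be any of the $3^m$ conjunctions of literals, and let $W$ indicate the response type $P$. Then $WP$ is sufficient and no literal can be deleted from it. Nor can $W$ be deleted, since the response type $0$ occurs. Hence $A_P\not\equiv0$. □

**4. Monotonic effects.** A parent has a *positive (negative) monotonic effect* on a node if the structural equation of the node is nondecreasing (nonincreasing) in that parent, whatever the other arguments. The next result is Theorem 3 of [12] with condition (ii) added. That condition shows that the conclusion holds for every representation by minimal sufficient causes, including the one in Theorem 1.

THEOREM 2. *For a binary node $D$ with binary parents, the following are equivalent:*

(i) *$E_k$ has a positive monotonic effect on $D$;*

(ii) *no minimal sufficient cause contains $\overline{E_k}$;*

(iii) *no member of the canonical representation contains $\overline{E_k}$;*

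(iv) *there is a representation in which no member contains $\overline{E_k}$.*

PROOF. Assume (i), and let $M\overline{E_k}$ be sufficient. Wherever $M=1$, setting $E_k=0$ gives $D=1$, and hence so does setting $E_k=1$. Thus $M$ is sufficient, which proves (ii). By Proposition 1, (ii) implies (iii) and (iii) implies (iv). Under (iv), $D$ is a disjunction of functions that are nondecreasing in $E_k$, which gives (i). □

**5. Signs of conditional covariances.** We turn to Theorems 4–6 of [12]. Three of the assertions there need a qualification, which we give after the relevant proof. Write $c=\operatorname{Cov}(E_1,E_2)$ and, when $\Pr(D=d)>0$, write $c_d=\operatorname{Cov}(E_1,E_2\mid D=d)$. For binary variables, $c=0$ is equivalent to independence.

The proof of the following theorem is omitted in [12]. Ours rests on the well-known factorization of the odds ratio under selection, which Jiang and Ding [3] and Nguyen, Dafoe and Ogburn [5] use for closely related sign results.

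THEOREM 3. *Suppose that $E_1$ and $E_2$ are the only parents of $D$, and that $D$ has the representation $D=A_0\vee A_1E_1\vee A_2E_2\vee A_3E_1E_2$.*

(i) *If $A_0\equiv0$, then $c_1\le0$.*

(ii) *If $A_0\equiv0$, $c=0$ and $A_1$ is independent of $A_2$, then $c_0\le0$.*

(iii) *If $A_1\equiv1$ or $A_2\equiv1$, and $c\le0$, then $c_1\le0$.*

(iv) *If $A_1\equiv1$ or $A_2\equiv1$, then $c_0=0$.*

(v) *If $A_1\equiv0$ or $A_2\equiv0$, and $c\ge0$, then $c_1\ge0$.*

(vi) *If $A_1\equiv0$ or $A_2\equiv0$, and $c\le0$, then $c_0\le0$.*

(vii) *If $A_3\equiv0$ and $c\le0$, then $c_1\le0$.*

(viii) *If $A_3\equiv0$, $c=0$, and either $A_1$ is independent of the pair $(A_0,A_2)$ or $A_2$ is independent of the pair $(A_0,A_1)$, then $c_0=0$.*

PROOF. The counterfactual outcomes are

$$D_{00}=A_0,\qquad D_{10}=A_0\vee A_1,\qquad D_{01}=A_0\vee A_2,\qquad D_{11}=D_{10}\vee D_{01}\vee A_3.$$

Put $p_{ij}=\Pr(E_1=i,E_2=j)$, $r_{ij}=\Pr(D_{ij}=1)$ and $s_{ij}=1-r_{ij}$. The covariance of two binary variables is the determinant of their probability table, so $c=p_{11}p_{00}-p_{10}p_{01}$. Since $\epsilon$ is independent of the parents, we likewise have

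$$\Pr(D=1)^2\,c_1=(p_{11}p_{00})(r_{11}r_{00})-(p_{10}p_{01})(r_{10}r_{01}),$$

and the same formula holds for $\Pr(D=0)^2c_0$ with $s$ in place of $r$. By symmetry, we need only consider the alternatives that concern $A_1$.

If $A_0\equiv0$, then $r_{00}=0$, which gives (i). Also $s_{00}=1$, and independence of $A_1$ and $A_2$ gives $s_{11}\le s_{10}s_{01}$, which proves (ii).

If $A_1\equiv1$, then $r_{10}=r_{11}=1$ and $s_{10}=s_{11}=0$. Since $r_{00}\le r_{01}$, this gives (iii) and (iv).

If $A_1\equiv0$, then $r_{10}=r_{00}$ and $s_{10}=s_{00}$. Since $r_{11}\ge r_{01}$ and $s_{11}\le s_{01}$, this gives (v) and (vi).

If $A_3\equiv0$, then $D_{11}\le D_{10}+D_{01}-D_{00}$. Hence

$$r_{10}r_{01}-r_{11}r_{00}\ge(r_{10}-r_{00})(r_{01}-r_{00})\ge0,$$

which gives (vii). In (viii), $s_{10}=ts_{00}$ and $s_{11}=ts_{01}$ with $t=\Pr(A_1=0)$, so $s_{11}s_{00}=s_{10}s_{01}$. □

In [12], the independence hypotheses of (viii) are worded pairwise, which is not enough. Let $A_1,A_2,E_1,E_2$ be independent fair binary variables, let $A_3\equiv0$ and let $A_0$ indicate that $A_1\ne A_2$. Then $A_0,A_1,A_2$ are pairwise independent. However, $(s_{00},s_{10},s_{01},s_{11})=(\frac12,\frac14,\frac14,\frac14)$ and $c_0=1/25$.

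To pass from the parents of $D$ to other variables, give each edge with a monotonic effect the sign of that effect. Give each path of signed edges the product of their signs. We use two standard facts. First, $d$-separation implies conditional independence [2]. Second, two square-integrable, coordinatewise nondecreasing functions of independent real random variables have nonnegative covariance [1]. The proof below conditions on the same variables as that of Theorem 6 of [12], but computes one of the resulting terms exactly.

THEOREM 4. *Let $E_1$ and $E_2$ be binary parents of a binary node $D$. Let $X$ and $Y$ be square-integrable nodes, and let $Q$ be a possibly empty set of real-valued nodes without parents. Assume the following $d$-separations:*

- *$X$ from $Y$ given $\{E_1,E_2,D,Q\}$;*
- *$X$ from $E_2$ given $\{E_1,D,Q\}$, and $Y$ from $E_1$ given $\{E_2,D,Q\}$;*
- *$Q$ from $D$, and $Q$ from $\{E_1,E_2\}$ given $D$.*

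*Fix $d$. Let $a(Q)$ be the slope of $\mathbb E[X\mid E_1,Q,D=d]$ in $E_1$, and $b(Q)$ that of $\mathbb E[Y\mid E_2,Q,D=d]$ in $E_2$, a slope being $0$ if the parent is constant given $D=d$. Put $x(Q)=\mathbb E[X\mid Q,D=d]$ and $y(Q)=\mathbb E[Y\mid Q,D=d]$. Then*

$$\operatorname{Cov}(X,Y\mid D=d)=\mathbb E[a(Q)b(Q)]\,c_d+\operatorname{Cov}(x(Q),y(Q)).\tag{1}$$

*Suppose further that $a,b\ge0$, and that for each $Q_i\in Q$ all directed paths to $X$ have one sign $\sigma_i$ and all directed paths to $Y$ have one sign $\tau_i$. If $c_d\ge0$ and every $\sigma_i=\tau_i$, then* (1) *is nonnegative. If $c_d\le0$ and every $\sigma_i=-\tau_i$, then* (1) *is nonpositive.*

PROOF. Given $D=d$, the variable $Q$ keeps its law and is independent of $(E_1,E_2)$. Given also $Q$, $E_1$ and $E_2$, the variables $X$ and $Y$ are independent, and their means are affine in $E_1$ and $E_2$, respectively. Hence $\operatorname{Cov}(X,Y\mid Q,D=d)=a(Q)b(Q)c_d$, and the law of total covariance gives (1). It remains to find the sign of the last term.

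Let $\eta$ consist of the random terms of the nodes outside $Q$. It is independent of $Q$, and it determines $D$ because no directed path leads from $Q$ to $D$. Hold $\eta$ fixed and vary one $Q_i$. If $V$ lies on a directed path from $Q_i$ to $X$, then all directed paths from $Q_i$ to $V$ have one sign $\sigma(V)$, since they can all be continued to $X$ along the same path. A parent $V'$ of $V$ that depends on $Q_i$ also lies on such a path, and its edge into $V$ has sign $\sigma(V')\sigma(V)$. By induction along the graph, $\sigma(V)V$ is nondecreasing in $Q_i$. In particular, so is $\sigma_iX$, and likewise $\tau_iY$.

Averaging over $\eta$ given $D=d$ shows that $\sigma_ix$ and $\tau_iy$ are nondecreasing in $Q_i$. Now apply the covariance inequality, in the independent variables $\sigma_iQ_i$, to $x$ and $y$ in the first case and to $x$ and $-y$ in the second. □

The sign assertions are those of Theorem 6 of [12]. That the members of $Q$ have no parents is used in the proof there but not stated as a hypothesis, and it cannot simply be dropped. Let $Z$ be a standard normal node, and let $Q=Z+\epsilon_Q$ with $\epsilon_Q$ standard normal. Put $X=Q-3Z$ and $Y=Q$. In a separate component of the graph, let $D=E_1E_2$ with $E_1,E_2$ independent and fair. All the other hypotheses hold with $c_1=0$ and positive paths, yet $\operatorname{Cov}(X,Y\mid D=1)=-1$.

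In Theorem 5 of [12], $Q$ is empty, $X$ is $d$-separated from $\{E_2,D\}$ given $E_1$, and $Y$ is $d$-separated from $\{E_1,D\}$ given $E_2$. For nonconstant $E_1$ and $E_2$, equation (1) then reads

$$\operatorname{Cov}(X,Y\mid D=d)=\frac{\operatorname{Cov}(X,E_1)}{\operatorname{Var}(E_1)}\,\frac{\operatorname{Cov}(Y,E_2)}{\operatorname{Var}(E_2)}\,c_d.$$

When both numerators are positive, the left side has the sign of $c_d$, as asserted there. When one is zero, the left side vanishes whatever $c_d$ may be, so the assertion must then be read in the weak sense.

**6. Discussion.** The existence of a minimal sufficient causation structure rests on one fact: shortening a sufficient cause, for as long as it stays sufficient, cannot spoil a determinative set. Applied to the counterfactual expansion, this gives the theorem directly, with the smallest possible worst-case number of sufficient causes. The argument is unchanged for parents with finitely many values, if the indicators of those values are used as literals.

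Like the canonical representation, the representation in Theorem 1 may be redundant and need not correspond to physical mechanisms. Its co-causes do have identifiable prevalences, since $\Pr(D_e=1)=\Pr(D=1\mid E=e)$ whenever $\Pr(E=e)>0$. Different choices of the $M_e$ may reveal different conditional independencies within the stratum $D=0$, and it would be useful to know how to make the most informative choice.
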